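\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\vol}{vol}

\title{\textbf{Teissier's proportionality theorem for nef and big classes via concavity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Fu and Xiao, two nef and big classes on a compact K\"ahler manifold give equality in all the Khovanskii-Teissier inequalities only when they are proportional. We give a short, self-contained proof, based on the fact that a concave function lies below its tangent planes. The only equation to be solved is a scalar linear elliptic one.
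\end{abstract}

\section{Introduction}

The inequalities of Khovanskii and Teissier, which date from the late 1970s, are the counterpart for intersection numbers of the Aleksandrov-Fenchel inequalities for mixed volumes. For two nef classes $\alpha$ and $\beta$ in dimension $n$, they say that the sequence $\alpha^k\cdot\beta^{n-k}$ is log-concave. Teissier's problem \cite{Tei82} asks whether two nef and big classes must be proportional if this sequence is a geometric progression.

For line bundles, Boucksom, Favre and Jonsson \cite{BFJ09} gave a positive answer by proving the differentiability of the volume and a Diskant inequality. Cutkosky \cite{Cut13} treated arbitrary ground fields. For transcendental classes on a compact K\"ahler manifold the theorem is due to Fu and Xiao \cite{FX14}. They use the degenerate Monge-Amp\`ere equations of \cite{BEGZ10}, regularity on the ample locus, the support theorem for currents and Lelong numbers. The transcendental Morse inequality, recently proved by Tosatti \cite{Tos26} with the help of the Calabi-Yau theorem, now makes the route of \cite{BFJ09} available in this setting too.

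The simplest earlier proof that we know is the cohomological one of Hu and Xiao \cite{HX25}. They start from the mixed Hodge index theorem \cite{Gro90, DN06}, extend the statement to strictly Lorentzian classes, and obtain proportionality by induction from a hard Lefschetz property. As they point out, the prototype in convex geometry is \cite[Theorem 7.6.9]{Sch14}, where an induction of Fenchel is combined with a description of equality in the Aleksandrov-Fenchel inequalities. Li and Zheng \cite[Theorem 7.4]{LZ26} have since proved a version for Hodge-Lefschetz modules.

In this note we observe that concavity alone carries the induction. Fix one K\"ahler class $\omega$ and put
$$V_m(\xi)=\xi^m\cdot\omega^{n-m}.$$
These polynomials are log-concave on the nef and big cone, and the derivative of $V_m$ in the direction $\omega$ is $mV_{m-1}$. If a smooth concave function is constant on a segment, then so are its directional derivatives. So if the volume $V_n$ is constant on the segment $[\alpha,\beta]$, then so are $V_{n-1},\dots,V_2,V_1$, and the last two give $\alpha=\beta$. The other implications in the theorem come from the same concavity.

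Thus we need no Lorentzian classes or Lefschetz modules, and no information on the kernel of a Lefschetz operator of nef classes. We do not use the general mixed Hodge index theorem, or even the log-concavity of the sequence $\alpha^k\cdot\beta^{n-k}$. What remains of Hodge theory is the elementary special case in Lemma \ref{concave}, which we prove in full.

The ingredients are not new. Trading one factor at a time for a K\"ahler class is the scheme of Fenchel and Hu-Xiao. Lemma \ref{concave} is known from \cite{Gro90}; we prove it by reduction to a point through a Laplace equation, as in \cite{Xia18}, followed by G{\aa}rding's argument \cite{Gar59}. The fact about concave functions is familiar in convex programming \cite{Man88}. Our contribution is to use it in place of the analysis of equality cases at each step of the induction.

\section{The main theorem}

Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq 2$, with a fixed K\"ahler form $\omega$. A smooth closed form and its class are denoted by the same letter. A class in $H^{1,1}(X,\mathbb R)$ is {\sl nef} if it lies in the closure $\overline{\mathcal K}$ of the K\"ahler cone $\mathcal K$. The volume of a nef class $\xi$ is $\vol(\xi)=\xi^n$. A class is {\sl big} if it contains a closed current $T\geq\delta\omega$ for some $\delta>0$, and $\mathcal E^\circ$ is the cone of big classes. Of the movable cone $\overline{\mathcal M}\subset H^{n-1,n-1}(X,\mathbb R)$ we use only a part of its definition \cite{BDPP13}: it is closed and contains $\xi^{n-1}$ for every $\xi\in\mathcal K$.

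Write $\mathcal N=\overline{\mathcal K}\cap\mathcal E^\circ$. This is a convex cone containing $\mathcal K$, and
\begin{equation}\label{positive}
\xi_1\cdots\xi_n>0\quad\textup{for all}\ \ \xi_1,\dots,\xi_n\in\mathcal N.
\end{equation}
Indeed, let $T\geq\delta\omega$ represent $\xi_1$. Integrating $T-\delta\omega$ against a product of K\"ahler forms in the classes $\xi_j+\varepsilon\omega$, $j\geq2$, and letting $\varepsilon\to0$, we get $\xi_1\cdots\xi_n\geq\delta\,\omega\cdot\xi_2\cdots\xi_n$. The other factors are replaced by $\omega$ in the same way.

\begin{theorem}[Fu-Xiao \cite{FX14}]\label{main}
For $\alpha,\beta\in\mathcal N$ put $s_k=\alpha^k\cdot\beta^{n-k}$. Each of the following conditions implies all the others:
\begin{enumerate}[(1)]
\item $s_k^2=s_{k-1}s_{k+1}$ whenever $1\leq k\leq n-1$;
\item $s_k^n=s_0^{n-k}s_n^k$ whenever $0\leq k\leq n$;
\item $s_{n-1}^n=s_0s_n^{n-1}$;
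\item $\vol(\alpha+\beta)^{1/n}=\vol(\alpha)^{1/n}+\vol(\beta)^{1/n}$;
\item $\alpha$ is a multiple of $\beta$;
\item $\alpha^{n-1}$ is a multiple of $\beta^{n-1}$.
\end{enumerate}
Furthermore, $\xi\mapsto\xi^{n-1}$ maps $\mathcal N$ injectively into $\overline{\mathcal M}$.
\end{theorem}

\begin{proof}
For $1\leq m\leq n$ let $V_m(\xi)=\xi^m\cdot\omega^{n-m}$ and $f_m=\log V_m$. By (\ref{positive}), $f_m$ is smooth in a neighbourhood of $\mathcal N$. We begin with the underlying inequality.

\begin{lemma}\label{concave}
(a) For $2\leq m\leq n$, the function $f_m$ is concave on $\mathcal N$.

(b) If $\gamma\in H^{1,1}(X,\mathbb R)$ and $\gamma\cdot\omega^{n-1}=\gamma^2\cdot\omega^{n-2}=0$, then $\gamma=0$.
\end{lemma}

To prove this, take a K\"ahler form $\xi$ and any $\gamma\in H^{1,1}(X,\mathbb R)$. Put $\Omega=\xi^{m-2}\wedge\omega^{n-m}$, and choose $c\in\mathbb R$ with $(\gamma-c\xi)\cdot\xi\cdot\Omega=0$. The $(n-1,n-1)$-form $\xi\wedge\Omega$ is closed and strictly positive. Hence the operator $u\mapsto(i\partial\bar\partial u\wedge\xi\wedge\Omega)/\omega^n$ is elliptic and self-adjoint, and its kernel consists of the constants. Its image therefore consists of all smooth functions of mean zero. So $\gamma-c\xi$ has a smooth real representative $\theta$ with $\theta\wedge\xi\wedge\Omega=0$ everywhere.

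At a fixed point of $X$, consider the real polynomial
$$
p(z)=\frac{(z\xi+\theta)^m\wedge\omega^{n-m}}{\xi^2\wedge\Omega}
=z^m+\binom m2\frac{\theta^2\wedge\Omega}{\xi^2\wedge\Omega}\,z^{m-2}+\cdots .
$$
Its roots $z_1,\dots,z_m$ are real. To see this, fix $z$ with $\operatorname{Im}z>0$ and regard $\xi,\theta,\omega$ as Hermitian matrices. When $\operatorname{Im}w\geq0$, the matrix $z\xi+\theta+w\omega$ has positive definite imaginary part and is thus invertible. So all zeros of $q(w)=\det(z\xi+\theta+w\omega)$ lie in the half-plane $\operatorname{Im}w<0$. By the Gauss-Lucas theorem the same holds for $q^{(n-m)}$. Since $q^{(n-m)}(0)$ is a positive multiple of $p(z)$, we get $p(z)\neq0$. As $p$ is real, it has no roots with $\operatorname{Im}z<0$ either. Consequently
\begin{equation}\label{roots}
m(m-1)\,\theta^2\wedge\Omega=-(z_1^2+\dots+z_m^2)\,\xi^2\wedge\Omega\leq0.
\end{equation}
Integrating over $X$, we obtain
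$$
\frac{d^2}{dt^2}\Big|_{t=0}f_m(\xi+t\gamma)
=m(m-1)\frac{\gamma^2\cdot\Omega}{\xi^2\cdot\Omega}-m^2c^2
=m(m-1)\frac{\theta^2\cdot\Omega}{\xi^2\cdot\Omega}-mc^2\leq0.
$$
Thus $f_m$ is concave on $\mathcal K$, and by continuity on $\mathcal N$. For (b), which is part of the classical Hodge index theorem, take $m=n$ and $\xi=\omega$. Then $c=0$, and the $-z_j$ are the eigenvalues of $\theta$ with respect to $\omega$. The form in (\ref{roots}) has integral zero, so $\theta=0$. The lemma is proved.

\vskip5pt

We turn to conditions (1)--(4). If $\alpha=\lambda\beta$, then $\lambda>0$ by (\ref{positive}), and all six conditions hold. Since the $s_k$ are positive, (1) says that they form a geometric progression. Hence $(1)\Rightarrow(2)\Rightarrow(3)$.

Let $a=\vol(\alpha)^{1/n}$ and $b=\vol(\beta)^{1/n}$, and let $I\subset\mathcal N$ be the segment joining $\alpha_0=\alpha/a$ and $\beta_0=\beta/b$. The function
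$$g(t)=f_n\bigl(t\alpha_0+(1-t)\beta_0\bigr),\qquad 0\leq t\leq1,$$
is concave and vanishes at both ends. So $g\geq0$, and
\begin{equation}\label{ends}
g'(0)=n(\alpha_0\cdot\beta_0^{n-1}-1)\geq0,\qquad
g'(1)=n(1-\alpha_0^{n-1}\cdot\beta_0)\leq0.
\end{equation}
Condition (3) says that $g'(1)=0$. Condition (4) says that $g$ vanishes at the interior point $a/(a+b)$, which is then a minimum. In either case the horizontal axis is tangent to the graph of $g$, so concavity gives $g\leq0$. Therefore each of (3) and (4) implies that
\begin{equation}\label{flat}
V_n\ \textup{is constant on}\ I.
\end{equation}

\vskip5pt

The main point is that (\ref{flat}) implies (5). It rests on the following observation.

\begin{lemma}\label{step}
Let $2\leq m\leq n$. If $V_m$ is constant on $I$, then so is $V_{m-1}$.
\end{lemma}

Indeed, let $\xi,\eta\in I$, and write $\partial_v$ for the derivative in the direction $v$. By assumption $f_m(\xi)=f_m(\eta)$ and $\partial_{\eta-\xi}f_m(\xi)=0$. On $\mathcal N$, the concave function $f_m$ lies below its tangent plane at $\xi$. At the point $\eta+t\omega$, with $t>0$, this reads
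$$f_m(\eta+t\omega)\leq f_m(\eta)+t\,\partial_\omega f_m(\xi).$$
Letting $t\to0$ in the difference quotient gives $\partial_\omega f_m(\eta)\leq\partial_\omega f_m(\xi)$. Since $\xi$ and $\eta$ can be exchanged, $\partial_\omega f_m=mV_{m-1}/V_m$ is constant on $I$. This proves the lemma.

If (\ref{flat}) holds, then by Lemma \ref{step} every $V_m$ is constant on $I$. Put $\gamma=\alpha_0-\beta_0$. The coefficient of $t^m$ in $V_m(\beta_0+t\gamma)$ is $\gamma^m\cdot\omega^{n-m}$, so the cases $m=1,2$ give
$$\gamma\cdot\omega^{n-1}=\gamma^2\cdot\omega^{n-2}=0.$$
By Lemma \ref{concave}(b) we have $\alpha_0=\beta_0$, which is (5). Hence (1)--(5) are equivalent.

\vskip5pt

Now assume (6), say $\alpha_0^{n-1}=\lambda\beta_0^{n-1}$. Multiplying by $\beta_0$ and by $\alpha_0$ gives $\alpha_0^{n-1}\cdot\beta_0=\lambda$ and $\alpha_0\cdot\beta_0^{n-1}=1/\lambda$. Both numbers are at least $1$ by (\ref{ends}). So $\lambda=1$, and (3) holds.

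Finally, $\xi^{n-1}\in\overline{\mathcal M}$ for every nef class $\xi$, because $\overline{\mathcal M}$ is closed. If $\alpha^{n-1}=\beta^{n-1}$, then $(6)\Rightarrow(5)$ gives $\alpha=\lambda\beta$ with $\lambda>0$ and $\lambda^{n-1}=1$, so $\alpha=\beta$.
\end{proof}

\begin{remark}
By homogeneity, the injectivity of $\xi\mapsto\xi^{n-1}$ conversely gives $(6)\Rightarrow(5)$. This equivalence is the sense of the embedding statement in \cite{FX14}. The map is also a homeomorphism onto its image. For this supplement only, we use the theorem of Demailly and P\u aun that a nef class $\beta$ with $\beta^n>0$ is big \cite[Theorem 0.5]{DP04}.

Suppose that $\alpha_j^{n-1}\to\alpha^{n-1}$ with $\alpha_j,\alpha\in\mathcal N$. A nonzero nef class $\xi$ contains a nonzero positive current, so $\omega^{n-1}\cdot\xi>0$, and then $\alpha^{n-1}\cdot\xi>0$ as in the proof of (\ref{positive}). Fix a norm on $H^{1,1}(X,\mathbb R)$. By compactness there is $\varepsilon>0$ such that $\alpha_j^{n-1}\cdot\xi\geq\varepsilon\|\xi\|$ for all nef $\xi$ and all large $j$. In particular $\vol(\alpha_j)\geq\varepsilon\|\alpha_j\|$. These volumes are bounded, since (\ref{ends}) applied to $\alpha_j$ and $\omega$ gives
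$$\vol(\alpha_j)^{(n-1)/n}\vol(\omega)^{1/n}\leq\alpha_j^{n-1}\cdot\omega.$$
So the sequence $(\alpha_j)$ is bounded. Any limit point $\beta$ is nef and satisfies $\beta^{n-1}=\alpha^{n-1}\neq0$, whence $\beta^n=\alpha^{n-1}\cdot\beta>0$. Thus $\beta\in\mathcal N$, and $\beta=\alpha$ by Theorem \ref{main}. Therefore $\alpha_j\to\alpha$.
\end{remark}

\end{document}
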